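\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathds R}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ag}{\mathfrak a}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Exact Intrinsic Hypercontractivity Time]{\bfseries The Exact Intrinsic
Hypercontractivity Time of Feynman-Kac Semigroups for Symmetric Jump Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a symmetric jump process on $\R^d$ whose small jumps are stable-like
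and whose large jumps are arbitrary, together with any locally bounded potential
$V\ge0$ for which the Feynman-Kac semigroup is compact. We prove that, for
$1<p<q<\infty$, the ground state transformed semigroup becomes bounded from $L^p$
to $L^q$ at the critical time
$$2\theta\Big(\frac1p-\frac1q\Big),\qquad
\theta=\limsup_{|x|\to\infty}\frac{\rho(x)}{\Lambda(x)}.$$
Here $\Lambda(x)$ is the first Dirichlet eigenvalue of a ball of fixed radius
around $x$, and $e^{-\rho(x)}$ is the integral of the ground state over this ball.
Thus intrinsic hypercontractivity is equivalent to $\theta<\infty$, and intrinsic
supercontractivity to $\theta=0$. Under mild conditions $\rho$ is comparable to an
explicit Agmon type distance. For a class of space-inhomogeneous kernels going well
beyond the direct jump property, $\rho(x)$ can be replaced by $\log(1/J(x,0))$ and
the formula extends to $p=1$ and $q=\infty$. This characterizes intrinsic
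ultracontractivity for all potentials. Examples show that our conditions for the
endpoint exponents are sharp.
\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{sec1}

\subsection{Setting and Assumptions}
Let $J$ be a non-negative symmetric Borel function on $\R^d\times\R^d$. Our standing
assumption on $J$ is that, for some $\alpha\in(0,2)$ and $c_1,c_2>0$,
\begin{gather}
c_1|x-y|^{-d-\alpha}\le J(x,y)\le c_2|x-y|^{-d-\alpha},\quad 0<|x-y|\le1,\label{J1}\\
\sup_{x\in\R^d}\int_{\{|x-y|>1\}}J(x,y)\,dy<\infty.\label{J2}
\end{gather}
The closure of
$$D(f,f)=\frac12\iint\big(f(x)-f(y)\big)^2J(x,y)\,dx\,dy,\quad f\in C_c^1(\R^d),$$
is a regular Dirichlet form. The associated process $((X_t)_{t\ge0},\Pp^x)$ is
obtained from the finite range process of \cite{CKK} by adding the large jumps
through Meyer's construction, see \cite{BBCK}. It starts from every point, is
conservative and strong Feller, and has bounded transition densities.

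Let $V\ge0$ be a locally bounded Borel function, and set
$$e_V(t)=\exp\Big(-\int_0^tV(X_s)\,ds\Big),\qquad T_tf(x)=\Ee^x[e_V(t)f(X_t)].$$
With $D^V(f,f)=D(f,f)+\int Vf^2\,dx$, define for an open set $U$ and for $x\in\R^d$
\begin{gather*}
\lambda(U)=\inf\{D^V(f,f):f\in C_c^1(U),\ \|f\|_2=1\},\\
B_x=B(x,1/4),\qquad \Lambda(x)=\lambda(B_x).
\end{gather*}
The function $\Lambda$ is upper semicontinuous, and
$\inf_{B_x}V\le\Lambda(x)\le C+\sup_{B_x}V$.

\emph{The only further assumption on $V$ is that $(T_t)_{t>0}$ is compact on
$L^2(\R^d;dx)$.} This is equivalent to $\lim_{|x|\to\infty}\Lambda(x)=\infty$, see
Section \ref{sec22}. Let $\lambda_1$ be the first eigenvalue and $\phi$ the ground
state, so that $T_t\phi=e^{-\lambda_1t}\phi$ and $\|\phi\|_2=1$. As in
\cite[Proposition 1.2]{CW2}, we take $\phi$ bounded, continuous and strictly positive.

\subsection{Previous Work and Motivation}
The operators
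$$\tilde T_tf=e^{\lambda_1t}\phi^{-1}T_t(\phi f)$$
form a Markov semigroup, symmetric with respect to $\mu(dx)=\phi^2(x)\,dx$. For
$1\le p<q\le\infty$ put
$$t(p,q)=\inf\{t>0:\ \tilde T_t\text{ is bounded from }L^p(\mu)\text{ to }L^q(\mu)\},
\qquad\inf\emptyset=\infty.$$
In the terminology of Davies and Simon \cite{DS}, $(T_t)_{t\ge0}$ is intrinsically
hypercontractive if $t(2,q)<\infty$ for all $q\in(2,\infty)$, intrinsically
supercontractive if all these times vanish, and intrinsically ultracontractive if
$t(2,\infty)=0$. It is asymptotically intrinsically ultracontractive if
$t(2,\infty)<\infty$. The model result is Nelson's theorem \cite{Ne} on the harmonic
oscillator, for which $t(p,q)$ is a multiple of $\log\frac{q-1}{p-1}$.

For L\'evy processes with jumps, intrinsic ultracontractivity was studied in
\cite{KS,KK,KL}; see \cite{Kw} for stable processes killed outside an arbitrary open
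set. The results closest to ours are those of Kaleta, Kwa\'snicki and L\H{o}rinczi
\cite{KKL}. They assume that $V(x)\to\infty$, and that the L\'evy density $\nu$ has a
monotone radial profile and the \emph{direct jump property}, which says that two
large jumps are dominated by a single one. They give sufficient conditions in terms
of $V(x)/|\log\nu(x)|$ and necessary ones in terms of $\sup_{B(x,r)}V/|\log\nu(x)|$.
These agree up to constants when $V$ oscillates mildly, and then intrinsic
supercontractivity and ultracontractivity coincide. The factor $1-2/q$ already
appears in their necessary condition for $L^q$-ground state domination, without a
matching sufficient one. The later works \cite{KSch,BK} also rely on the direct jump
property and on radial profiles.

Chen and Wang \cite{CW1,CW2} used intrinsic super Poincar\'e inequalities to reach
space-inhomogeneous kernels, and potentials which need not tend to infinity. Their
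conditions are sufficient, and are shown to be sharp on particular families of
examples. This leaves the question of a necessary and sufficient condition which
asks for no structure of the large jumps and no regularity of the potential.

We answer this question for hypercontractivity and supercontractivity by computing
$t(p,q)$. The answer is linear in $1/p-1/q$, so it differs in form from Nelson's.
For ultracontractivity we answer the question for a wide class of kernels, and for
all kernels up to an iterated logarithm.

\subsection{Main Results}
Define
$$\rho(x)=-\log\int_{B_x}\phi(y)\,dy,\qquad
\theta=\limsup_{|x|\to\infty}\frac{\rho(x)}{\Lambda(x)}\in[0,\infty].$$
The function $\rho$ is positive and continuous, and tends to infinity as $|x|\to\infty$.

\subsubsection{{\bf Interior Exponents: $1<p<q<\infty$}}
\begin{theorem}\label{thm1}
For all $1<p<q<\infty$,
\begin{equation}\label{law}
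t(p,q)=2\theta\Big(\frac1p-\frac1q\Big).
\end{equation}
The inequality $\ge$ also holds when $p=1$ or $q=\infty$. In particular:
\begin{enumerate}
\item $(T_t)_{t\ge0}$ is intrinsically hypercontractive if and only if
$\theta<\infty$. In that case each $\tilde T_t$ with $t>\theta$ maps $L^2(\mu)$
into $\bigcap_{q<\infty}L^q(\mu)$.
\item $(T_t)_{t\ge0}$ is intrinsically supercontractive if and only if $\theta=0$.
\end{enumerate}
\end{theorem}

The next result removes the ground state from these criteria. Let
$$K(x,y)=\begin{cases}J(x,y),&|x-y|>1,\\ c_1,&|x-y|\le1,\end{cases}
\qquad j(x,y)=1+\log^+\frac1{K(x,y)},$$
and consider the following assumption.
\begin{itemize}
\item[{\bf(H0)}] \emph{$K>0$, and $\sup_x\int K(x,y)^{1-\delta}\,dy<\infty$ for some
$\delta\in(0,1)$.}
\end{itemize}
Note that {\bf(H0)} and \eqref{J2} give $\sup_x\int K(x,y)e^{\delta j(x,y)}\,dy<\infty$.
In analogy with Agmon's metric \cite{Ag}, define
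$$\ag(x)=\inf\Big\{\sum_{i=1}^nj(x_{i-1},x_i)+\sum_{i=1}^{n-1}\log(2+\Lambda(x_i)):
n\ge1,\ x_0=0,\ x_n=x\Big\}.$$

\begin{theorem}\label{thm2}
Suppose that {\bf(H0)} holds and that $j(x',y)\le Cj(x,y)$ whenever $|x-x'|\le1$. Then
$$c\,\ag(x)-C\le\rho(x)\le C\ag(x)+C\log(2+\Lambda(x)),\quad x\in\R^d.$$
Hence $(T_t)_{t\ge0}$ is intrinsically hypercontractive if and only if
$\liminf_{|x|\to\infty}\Lambda(x)/\ag(x)>0$, and intrinsically supercontractive if
and only if $\lim_{|x|\to\infty}\Lambda(x)/\ag(x)=\infty$.
\end{theorem}

\subsubsection{{\bf Endpoint Exponents: $p=1$ or $q=\infty$}}
By Theorem \ref{thm1}, intrinsic ultracontractivity forces $\Lambda/\rho\to\infty$.
For every kernel, slightly more is enough.

\begin{theorem}\label{thm3}
Suppose that $\Lambda(x)\ge\rho(x)\,\omega(\rho(x))$ for large $|x|$, where $\omega$
is positive and non-decreasing with
$$\int_2^\infty\frac{dr}{\omega(r)\,r\log r}<\infty.$$
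Then $(T_t)_{t\ge0}$ is intrinsically ultracontractive.
\end{theorem}

For instance, one may take $\omega(r)=(\log\log r)^{1+\e}$ for large $r$. The
remaining gap closes under the following assumptions, in which $K^{(n)}$ is the
kernel of the $n$th power of the integral operator $K$.
\begin{itemize}
\item[{\bf(H1)}] \emph{There is $C_0\ge1$ such that $K(x',y)\le C_0K(x,y)$ whenever
$|x-x'|\le1$.}
\item[{\bf(H2)}] \emph{There is an increasing concave function
$\eta:[0,\infty)\to(0,\infty)$ with $\int_1^\infty\eta(s)s^{-2}\,ds<\infty$ such that}
\begin{equation}\label{conv}
K^{(2)}(x,y)\le e^{\eta(j(x,y))}K(x,y),\quad x,y\in\R^d.
\end{equation}
\end{itemize}
The direct jump property is the case of bounded $\eta$.

\begin{theorem}\label{thm4}
Suppose that {\bf(H0)}--{\bf(H2)} hold. Then \eqref{law} holds for all
$1\le p<q\le\infty$, and
$$\theta=\limsup_{|x|\to\infty}\frac{\log(1/J(x,0))}{\Lambda(x)}.$$
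In particular, for every potential:
\begin{enumerate}
\item intrinsic ultracontractivity, intrinsic supercontractivity and $\theta=0$ are
equivalent;
\item asymptotic intrinsic ultracontractivity, intrinsic hypercontractivity and
$\theta<\infty$ are equivalent.
\end{enumerate}
\end{theorem}

The first example below contains the kernels of all the examples in \cite{CW1}.

\begin{example}\label{ex1}\it
Let $J(x,y)\asymp|x-y|^{-\beta}e^{-m|x-y|^\gamma}$ for $|x-y|>1$.
\begin{enumerate}
\item If $m=0$ and $\beta>d$, then \eqref{law} holds for $1\le p<q\le\infty$ with
$\theta=\beta\limsup\log|x|/\Lambda(x)$. For the symmetric $\alpha$-stable process
and $V(x)=\log(1+|x|)$, this gives $t(p,q)=2(d+\alpha)(1/p-1/q)$.
\item If $m>0$, $\gamma\in(0,1]$ and $\beta\in\R$, then the same is true with
$\theta=m\limsup|x|^\gamma/\Lambda(x)$.
\item In case $(2)$, let $d=2$ and $V(x)=|x_1x_2|^b$ with $b>0$, so that
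$|\{V\le r\}|=\infty$ for all $r>0$. Then $(T_t)_{t\ge0}$ is intrinsically
ultracontractive if and only if $\frac1\alpha+\frac1b<\frac1\gamma$, and
intrinsically hypercontractive if and only if $\frac1\alpha+\frac1b\le\frac1\gamma$.
\item If $m>0$, $\gamma>1$ and $\log\Lambda(x)\asymp\log|x|$ for large $|x|$, then
$\theta$ is comparable to $\limsup|x|\log^{1-1/\gamma}|x|/\Lambda(x)$.
\end{enumerate}
\end{example}

The second example shows that the endpoints cannot be added to Theorem \ref{thm1}.
It also shows that $\e=0$ is allowed neither in $\omega(r)=(\log\log r)^{1+\e}$ nor
in $\eta(s)\asymp s/\log^{1+\e}s$.

\begin{example}\label{ex2}\it
For each of the following two properties there is a pair $(J,V)$ on $\R$ which has
that property, satisfies {\bf(H0)}, {\bf(H1)} and $\theta=0$, and has
$t(p,\infty)=\infty$ for all $p<\infty$.
\begin{enumerate}
\item $\Lambda(x)\ge\rho(x)\log\log\rho(x)$ for large $|x|$.
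\item $\Lambda(x)/\log(1/J(x,0))\to\infty$, and \eqref{conv} holds with
$\eta(s)=C(s+e^2)/\log(s+e^2)$.
\end{enumerate}
\end{example}

\begin{remark}\label{rem}
In \cite{CW1} the lower and upper bounds in \eqref{J1} may have different exponents
$\alpha_1\le\alpha_2$. The two equivalences in Theorem \ref{thm1} (1) and (2) remain
true under the standing assumptions of that paper, as we show in Section \ref{sec3}.
We do not claim \eqref{law} in that generality.
\end{remark}

Section \ref{sec2} contains the estimates behind these results. The main one is
Proposition \ref{pro1}, which says that $T_t$ raises the exponent of $\phi^a$ at the
constant speed $1/\theta$. Theorems and examples are proved in Section \ref{sec3}.
The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Some Technical Estimates}\label{sec2}

\subsection{Killed processes and marked jumps}
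For an open set $U$, let $\tau_U$ be the first exit time from $U$, and set
$$T_t^Uf(x)=\Ee^x[e_V(t)f(X_t);t<\tau_U],\qquad u_U=\int_0^\infty e^{-t}T_t^U1\,dt\le1.$$
Let $p_t^U(x,y)$ be the kernel of $T_t^U$, and let
$s_t(z)\asymp t^{-d/\alpha}\wedge t|z|^{-d-\alpha}$ be the isotropic $\alpha$-stable
density. We use the following standard bounds, valid for all $t>0$:
\begin{gather}
\|T_t\|_{L^1(dx)\to L^\infty}\le C(1\wedge t)^{-d/\alpha},\qquad
\Pp^x(\tau_{B(x,1/8)}\le t)\le Ct,\label{basic}\\
p_t^U(x,y)\le Cs_t(x-y)\quad\text{if $U$ lies in a ball of radius }1/4.\label{hk}
\end{gather}
The constants do not depend on $V$. The first bound comes from the Nash inequality,
see \cite{BBCK}. For the other two, take a ball $B$ of radius $1/8$ or $1/4$, and
replace $J$ by $a|x-y|^{-d-\alpha}$ outside $B\times B$. By \cite{CK} the new process
has density at most $Cs_t(x-y)$ and satisfies the exit time bound. The parts of the
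two forms on $B$ differ only in their killing rates, $\int_{B^c}J(x,y)\,dy$ and
$a\int_{B^c}|x-y|^{-d-\alpha}\,dy$, and these are comparable. A small $a$ gives
\eqref{hk}, and a large $a$ gives the exit time bound. As the killing rate is bounded
below, we also have $\Lambda\ge c$ and $\Ee^x\tau_{B_x}\le C$.

Since $T^U_s1$ decreases in $s$,
\begin{equation}\label{surv}
T_s^U1\le e\,u_U/s,\quad 0<s\le1.
\end{equation}
If $U\supset B(x,1/8)$, then $\Ee^x[e_V(\tau_U)]\le Cs+T_s^U1(x)$. Taking
$s=u_U(x)^{1/2}$ gives the first of the following bounds, and \eqref{basic} gives the second:
\begin{equation}\label{exit}
\Ee^x[e_V(\tau_U)]\le Cu_U(x)^{1/2},\qquad \Ee^x[e^{-M\tau_U}]\le C/M,\quad M>0.
\end{equation}

We call a bounded continuous function $h\ge0$ \emph{excessive} if $T_th\le h$ for all
$t$. Then $e_V(t)h(X_t)$ is a supermartingale. Both $1$ and $\phi$ are excessive.

A \emph{marking kernel} is a Borel function $Q$ with $0\le Q\le J$ off the diagonal
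and $\|Q1\|_\infty<\infty$. As in Meyer's construction, mark each jump from $x$ to
$y$ independently with probability $Q(x,y)/J(x,y)$. Let $\zeta$ be the time of the
first marked jump, and set
$$S_t^Uf(x)=\Ee^x[e_V(t)f(X_t);t<\tau_U\wedge\zeta],\qquad S_t=S_t^{\R^d}.$$
The marked jumps have L\'evy system $Q$. The strong Markov property and optional
stopping at $\zeta$ therefore give, for excessive $h$,
\begin{equation}\label{mark}
T_t^U=S_t^U+\int_0^tS_s^UQ\,T_{t-s}^U\,ds,\qquad\int_0^\infty S_t^UQh\,dt\le h.
\end{equation}

\subsection{Lifetime in small balls and lower bound for the ground state}\label{sec22}
The following lemma says that every Doob transform leaves a small set at essentially
the rate given by its first eigenvalue. For a fixed domain such conditional lifetime
estimates go back to \cite{CS}. We need them uniformly in the set and the potential.
The doubling argument in the proof is familiar from Wiener type lemmas for matrices
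with polynomial off-diagonal decay, see e.g.\ \cite{Su}.

\begin{lemma}\label{le1}
For every $\gamma\in(0,1)$ there is a constant $C_\gamma$ such that, for every
non-empty open subset $U$ of a ball of radius $1/4$ and every excessive $h$,
\begin{equation}\label{life}
T_t^Uh\le C_\gamma e^{-\gamma\lambda(U)t}h,\quad t>0.
\end{equation}
Moreover, for every stopping time $\sigma\le\tau_U$,
\begin{equation}\label{life2}
\Ee^x\big[e_V(\sigma)e^{\gamma\lambda(U)\sigma}h(X_\sigma)\big]\le C_\gamma h(x).
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(U)$. For $t\ge1/\lambda$, let $a(t)$ be the least number $\ge1$ with
$$p_t^U(x,y)\le a(t)e^{-\lambda t}s_{1/\lambda}(x-y)\quad\text{a.e.}$$
By \eqref{hk}, $a\le C$ on $[1/\lambda,2/\lambda]$. By \eqref{hk} and
$\|T_t^U\|_{2\to2}=e^{-\lambda t}$, we also have
$p_t^U\le C\lambda^{d/\alpha}e^{-\lambda t}$ for $t\ge1/\lambda$. Hence, after scaling,
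$$e^{\lambda t}\int p_t^U(x,y)\,dy\le C\int1\wedge\big(a(t)|z|^{-d-\alpha}\big)\,dz
\le Ca(t)^{d/(d+\alpha)}.$$
In $p_{2t}^U(x,y)=\int p_t^U(x,z)p_t^U(z,y)\,dz$, one of $|x-z|$ and $|z-y|$ is at
least $|x-y|/2$. Bounding the corresponding factor pointwise and integrating the
other one, we get
$$a(2t)\le Ca(t)^{1+d/(d+\alpha)}.$$
The exponent is less than $2$, so $\log a(t)\le C(\lambda t)^\beta$ for some
$\beta=\beta(d,\alpha)<1$.

For small $c$, the function $Q(x,y)=c\lambda s_{1/\lambda}(x-y)\I_{U\times U}(x,y)$
is a marking kernel by \eqref{J1}. We have shown that
\begin{equation}\label{le1-1}
\lambda T_t^Uh\le C_\gamma e^{-\gamma\lambda t}Qh\quad\text{a.e.},\quad t\ge1/\lambda.
\end{equation}
Let $G=\int_0^\infty e^{-\lambda t}T_t^U\,dt$ and
$G'=\int_0^\infty e^{-\lambda t}S_t^U\,dt$. By \eqref{hk} and
$s_{t+2/\lambda}\le C(2+\lambda t)s_{1/\lambda}$, on $U\times U$ we have
$$QGQ(x,y)\le C\lambda^2\int_0^\infty e^{-\lambda t}s_{t+2/\lambda}(x-y)\,dt\le CQ(x,y).$$
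Thus \eqref{mark} gives $GQh=G'Qh+G'QGQh\le CG'Qh\le Ch$. Since $T_t^Uh$ decreases in
$t$, \eqref{le1-1} yields for $t\ge2/\lambda$
$$T_t^Uh\le e\lambda\,GT^U_{t-1/\lambda}h\le C_\gamma e^{-\gamma\lambda t}GQh
\le C_\gamma e^{-\gamma\lambda t}h.$$
For $t\le2/\lambda$, \eqref{life} is trivial.

For \eqref{life2}, write
$e^{\gamma\lambda\sigma}=1+\gamma\lambda\int_0^\sigma e^{\gamma\lambda t}\,dt$. The
supermartingale property gives $\Ee^x[e_V(\sigma)h(X_\sigma);\sigma>t]\le T_t^Uh(x)$.
Now apply \eqref{life} with $(1+\gamma)/2$ in place of $\gamma$.
\end{proof}

In particular $T_t1(x)\le Cs+Ce^{-\Lambda(x)s/2}$ for $s\le t$. So $\Lambda\to\infty$ implies
\begin{equation}\label{van}
\lim_{|x|\to\infty}T_t1(x)=0,\quad t>0.
\end{equation}
By the Schur test, $T_t$ is then the norm limit of the Hilbert-Schmidt operators
$\I_{B(0,n)}T_t$, and is compact. Conversely, if $\Lambda\not\to\infty$, there is an
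orthonormal sequence on which $D^V$ is bounded, and $T_t$ is not compact.

The next lemma is a form of the one-jump lower bound of \cite{KS,CW1} which does not
involve the supremum of $V$. Let $f_x\ge0$ be the $L^2$-normalized first
eigenfunction of $(T_t^{B_x})_{t\ge0}$, and let $N=1+d/\alpha$.

\begin{lemma}\label{le2}
We have $f_x\le C\Lambda(x)^Nu_{B_x}$ and $\phi\ge ce^{-\rho(x)}u_{B_x}$. Moreover,
for every marking kernel $Q$,
\begin{equation}\label{onejump}
e^{-\rho(x)}\ge\frac{c\,\Lambda(x)^{-2N}}{1+\|Q1\|_\infty}\inf_{B_x}Q\phi.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\int_0^\infty e^{-t}T_t^{B_x}\,dt$ and $\Lambda=\Lambda(x)$. From
$f_x=eT^{B_x}_{1/\Lambda}f_x$ and \eqref{basic} we get
$\|f_x\|_\infty\le C\Lambda^{d/\alpha}$. Hence
$f_x=(1+\Lambda)Gf_x\le C\Lambda^Nu_{B_x}$. Squaring and integrating gives
$\int u_{B_x}\ge c\Lambda^{-2N}$.

Let $G'=\int_0^\infty e^{-t}S_t^{B_x}\,dt$. By \eqref{mark},
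$u_{B_x}=G'1+G'QG1\le(1+\|Q1\|_\infty)G'1$, and so
\begin{equation}\label{le2-1}
\phi\ge G'Q\phi\ge(1+\|Q1\|_\infty)^{-1}\Big(\inf_{B_x}Q\phi\Big)u_{B_x}.
\end{equation}
Integration over $B_x$ gives \eqref{onejump}. The choice $Q=c_1\I_{B_x\times B_x}$
gives $\phi\ge ce^{-\rho(x)}u_{B_x}$.
\end{proof}

\subsection{Action of the semigroup on powers of the ground state}
Set $A_t=\int_0^t\Lambda(X_s)\,ds$.

\begin{proposition}\label{pro1}
Suppose that $\theta<\infty$. Let $t>0$, $0\le a\le b<1$ and $\kappa\in\R$ satisfy
$\kappa+\theta(b-a)/t<1$. Then
$$\Ee^x\big[e_V(t)e^{\kappa A_t}\phi^a(X_t)\big]\le C\phi^b(x),\quad x\in\R^d.$$
\end{proposition}

\begin{proof}
Let $\beta=(b-a)/t$. Choose $\theta'>\theta$ and $\gamma,\e\in(0,1)$ such that
$\kappa+\beta\theta'\le\gamma$ and $b\vee\gamma<1-\e$. Dividing $[0,t]$ and $[a,b]$
into the same number of equal parts and using the Markov property, we may assume that
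$t\le1$ and $\beta t\le\e/4$. For a constant $M\ge1$ to be chosen, put
$$Z_s=e_V(s)e^{\kappa A_s-Ms},\qquad F_s=\phi^{a+\beta s},\quad 0\le s\le t.$$
Fix $x$, and write $U=B(x,1/8)$, $\tau=\tau_U$ and $u=u_U(x)\in(0,1]$. We claim that,
for large $M$ and all $x$ and $s\in(0,t]$,
\begin{equation}\label{step}
\Ee^x[Z_sF_0(X_s);\tau>s]\le CF_s(x),\qquad
\Ee^x[Z_\tau F_{s-\tau}(X_\tau);\tau\le s]\le\tfrac12F_s(x).
\end{equation}

For every $y\in U$ we have $U\subset B_y$. Since $\rho\le\theta'\Lambda+C$ on $\R^d$,
Lemma \ref{le2} shows that
$$\Lambda(y)\le\lambda(U),\qquad\phi(x)\ge c\,e^{-\theta'\Lambda(y)}u,\quad y\in U.$$
Let $\sigma=\tau\wedge s$. We apply these bounds with $y=X_r$, take logarithms in the
second one, and integrate over $r\in[0,\sigma)$. This gives
$$A_\sigma\le\lambda(U)\sigma,\qquad
\phi(x)^{-\beta\sigma}\le Cu^{-\beta\sigma}e^{\beta\theta'A_\sigma}.$$
The function $h=1+\phi/\phi(x)$ is excessive, $h(x)=2$, and
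$$\frac{F_{s-\sigma}(X_\sigma)}{F_s(x)}
=\Big(\frac{\phi(X_\sigma)}{\phi(x)}\Big)^{a+\beta(s-\sigma)}\phi(x)^{-\beta\sigma}
\le h(X_\sigma)^{1-\e}\phi(x)^{-\beta\sigma}.$$
Therefore, with $C$ independent of $M$,
$$\frac{Z_\sigma F_{s-\sigma}(X_\sigma)}{F_s(x)}\le
C\Big(e_V(\sigma)e^{\frac\gamma{1-\e}\lambda(U)\sigma}h(X_\sigma)\Big)^{1-\e}Y^\e,
\qquad Y=e_V(\sigma)e^{-M\sigma}u^{-\beta\sigma/\e}.$$
By \eqref{life2}, the variable in parentheses has expectation at most $C$. Recall that
$\beta s/\e\le1/4$. By \eqref{surv},
$$\Ee^x[Y;\tau>s]\le\big(1\wedge(eu/s)\big)u^{-\beta s/\e}\le(e/s)^{\beta s/\e}\le C.$$
By \eqref{exit},
$$\Ee^x[Y;\tau\le s]\le Cu^{-1/4}\big(u^{1/2}\wedge M^{-1}\big)\le CM^{-1/2}.$$
H\"older's inequality now gives \eqref{step} for large $M$.

Let $\tau_0=0$, and let $\tau_{n+1}$ be the first exit time from $B(X_{\tau_n},1/8)$
after $\tau_n$. Then $\tau_n\to\infty$. By \eqref{step}, the strong Markov property
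and induction on $n$,
$$\Ee^x[Z_sF_0(X_s);\tau_n\le s<\tau_{n+1}]\le C2^{-n}F_s(x),\quad 0\le s\le t.$$
Summing over $n$ with $s=t$ finishes the proof.
\end{proof}

\subsection{Return from infinity}
Let $\Omega_r=\{\phi<e^{-r}\}$. Denote by $\tilde\Pp^x$ the law of the process with
semigroup $(\tilde T_t)_{t\ge0}$. Up to time $t$, its density with respect to $\Pp^x$
is $e^{\lambda_1t}e_V(t)\phi(X_t)/\phi(x)$.

\begin{lemma}\label{le3}
Suppose that $\Lambda(x)\ge\Gamma(\rho(x))$ for large $|x|$, where $\Gamma$ increases
to infinity and $\Gamma(r)\le r^2$ for large $r$. Then, for large $r$,
$$T_s^{\Omega_r}1\le2e^{-c\,\Gamma(r/2)s},\quad s>0.$$
\end{lemma}

\begin{proof}
Let $x\in\Omega_r$ and $s=R/\Gamma(r/2)$, where $R$ is a constant. If
$\rho(x)\ge r/2$, then $T_s^{B_x}1(x)\le Ce^{-R/2}$ by \eqref{life}. Otherwise
$u_{B_x}(x)\le Ce^{-r/2}$ by Lemma \ref{le2}, and $T_s^{B_x}1(x)\le Cr^2e^{-r/2}$ by
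\eqref{surv}. Taking first $R$ and then $r$ large, we get
$T_s^{\Omega_r}1(x)\le Cs+T_s^{B_x}1(x)\le1/2$. The semigroup property gives the assertion.
\end{proof}

\begin{proposition}\label{pro2}
Suppose that for all large integers $k$ there are $z_k\ge c2^k$ and $\e_k\in(0,1)$
such that $\sum_k\e_k2^k/z_k<\infty$ and, with $r=2^k$ and $C$ independent of $k$,
\begin{equation}\label{res}
\int_0^\infty e^{2z_ks}\,T_s^{\Omega_r}\phi^{1-\e_k}\,ds\le C\phi^{1-\e_k}.
\end{equation}
Then for every $t>0$ there is $m<\infty$ such that $\tilde T_t$ is bounded from
$L^m(\mu)$ to $L^\infty(\mu)$.
\end{proposition}

\begin{proof}
Let $\sigma_k$ be the exit time from $\Omega_r$, $r=2^k$. For large $k$ we have
$z_k\ge\lambda_1$, and so
$$\tilde\Pp^x(\sigma_k>s)=e^{\lambda_1s}\frac{T_s^{\Omega_r}\phi(x)}{\phi(x)}
\le e^{z_ks-\e_kr}\frac{T_s^{\Omega_r}\phi^{1-\e_k}(x)}{\phi(x)}.$$
If $x\notin\Omega_{2r}$, it follows from \eqref{res} that
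$$\tilde\Ee^xe^{z_k\sigma_k}\le1+Cz_ke^{\e_kr}=:e^{w_k}.$$
Our assumptions imply $\sum_kw_k/z_k<\infty$. Every $x$ lies outside some
$\Omega_{2^i}$, and $X_{\sigma_{i+1}}\notin\Omega_{2^{i+1}}$. So the strong Markov
property and Jensen's inequality give
$$\sup_{x\in\R^d}\tilde\Ee^x\exp(c2^k\sigma_k)\le\exp\Big(c2^k\sum_{i\ge k}\frac{w_i}{z_i}\Big).$$
Fix $t>0$. For large $k$ the last sum is at most $t/2$, whence
$\tilde\Pp^x(\sigma_k>t)\le e^{-ctr/2}$ for all $x$. Next,
$\tilde T_s\phi^{-1}\le e^{\lambda_1s}\phi^{-1}$, so
$$\tilde\Pp^x(\sigma_k\le t,\ X_t\in\Omega_{2r})
\le e^{-2r}\,\tilde\Ee^x[\phi^{-1}(X_t);\sigma_k\le t]\le e^{\lambda_1t-r}.$$
These two bounds show that $\tilde T_t\phi^{-2/m}$ is bounded for some $m\in(2,\infty)$.
Finally, by H\"older's inequality and \eqref{basic}, for $f\ge0$,
$$\tilde T_tf\le\big(\tilde T_t(f^m\phi)\big)^{1/m}\big(\tilde T_t\phi^{-1}\big)^{1/m}
\le C\|f\|_{L^m(\mu)}\phi^{-2/m}.$$
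Thus $\tilde T_{2t}$ is bounded from $L^m(\mu)$ to $L^\infty(\mu)$.
\end{proof}

\subsection{Consequences of (H0)--(H2)}\label{sec25}
In this subsection the marking kernel is $Q=K$, and $\Phi=K\phi$. Under {\bf(H1)},
the kernel $K$ is positive and bounded, so $K\asymp e^{-j}$. Let $\mathscr W$ be the
class of positive Borel functions $w$ with $w(x')\le C_0w(x)$ for $|x-x'|\le1$. It
contains $1$, $\Phi$ and $K(\cdot,y)$, and is closed under positive linear combinations.

\begin{lemma}\label{le4}
Suppose that {\bf(H1)} holds. For $w\in\mathscr W$, $t>0$ and any event $E$,
\begin{equation}\label{wt}
\Ee^x[e_V(t)w(X_t);t<\zeta,E]\le Ce^{Ct}w(x)\,\Ee^x[e_V(t);E]^{1/2}.
\end{equation}
Moreover $\phi\le C\Phi$, $\lim_{|x|\to\infty}\phi(x)/\Phi(x)=0$, and
\begin{equation}\label{rhoup}
\rho(x)\le j(x,0)+C\log(2+\Lambda(x)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_n$ be as in the proof of Proposition \ref{pro1}. All jumps before $\zeta$
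have size at most $1$. Hence $w(X_t)\le C_0^{2n+2}w(x)$ on
$\{t<\zeta\wedge\tau_{n+1}\}$. By \eqref{exit}, $\Pp^x(\tau_n\le t)\le e^{Mt}(C/M)^n$.
Taking $M$ large, we get $\Ee^x[w^2(X_t);t<\zeta]\le Ce^{Ct}w^2(x)$, and \eqref{wt}
follows from the Cauchy-Schwarz inequality.

By \eqref{mark},
\begin{equation}\label{le4-1}
e^{-\lambda_1t}\phi\le S_t\phi+\int_0^tS_s\Phi\,ds.
\end{equation}
For $\e>0$ let $R=\sup\phi/(\Phi+\e)<\infty$. Split $S_t\phi(x)$ according to whether
$|X_t-x|<1$ or not. The first part is at most $C_t\int_{B(x,1)}\phi\le C_t\Phi(x)$.
For $t\le1$, the second is at most $CRt^{1/2}(\Phi(x)+\e)$ by \eqref{wt} and
\eqref{basic}. For a small fixed $t$, \eqref{le4-1} therefore gives $R\le C+R/2$.
Letting $\e\to0$, we get $\phi\le C\Phi$. Now \eqref{le4-1} with $t=1$ and \eqref{wt}
show that $\phi\le C\Phi\int_0^1(T_s1)^{1/2}\,ds$, so $\phi/\Phi\to0$ by \eqref{van}.

Finally, $\inf_{B_x}\Phi\ge cK(x,0)$, and \eqref{rhoup} follows from \eqref{onejump}.
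\end{proof}

The last lemma is a version for kernels of the theorem of de Bruijn and Erd\H{o}s
\cite{dBE} on nearly subadditive sequences, where the integral condition of
{\bf(H2)} also appears.

\begin{lemma}\label{le5}
Suppose that {\bf(H0)}--{\bf(H2)} hold, and let $\e>0$. Then for all large $M$,
$$\sum_{n\ge1}M^{-n}K^{(n)}(x,y)\le Ce^{-(1-\e)j(x,y)},\quad x,y\in\R^d.$$
\end{lemma}

\begin{proof}
Note that $\eta(s)/s$ decreases to $0$, and that $\eta_k:=2^{-k}\eta(2^k)$ is
summable. Call $\sum_ij(x_{i-1},x_i)$ the \emph{length} of a chain $(x_0,\dots,x_n)$.
A chain of length at most $2^{k+1}$ can be split into a chain of length at most $2^k$,
a single step, and another chain of length at most $2^k$. The first and the last part
may be empty.

(1) By {\bf(H1)}, $K(x,y)K(y,z)\le CK^{(2)}(x,z)$. With $S=j(x,y)+j(y,z)$,
\eqref{conv} then gives $j(x,z)\le S+\eta(j(x,z))+C$. This implies first
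$j(x,z)\le CS$, and then
\begin{equation}\label{tri}
j(x,z)\le S+C\eta(S).
\end{equation}
Let $a_k$ be the least number $\ge1$ such that $j(x_0,x_n)\le a_kL$ for all chains of
length $L\le2^k$. Then $a_0=1$. If $2^k<L\le2^{k+1}$, the splitting and two
applications of \eqref{tri} give
$$j(x_0,x_n)\le a_kL+C\eta(a_kL)\le a_kL(1+C\eta_k).$$
Hence $a:=\sup_ka_k<\infty$.

(2) Let $M\ge1$, and let $U_k(x,y)$ be the contribution to
$\sum_nM^{-n}K^{(n)}(x,y)$ of the chains of length at most $2^k$. By (1), $U_k$
vanishes unless $j\le a2^k$. Also $U_k\le C/M$ for large $M$. So there is a least
number $b_k\ge1$ with $U_k\le b_kK$. Put $K_k=K\I_{\{j\le a2^{k+1}\}}$. The splitting gives
$$U_{k+1}\le(I+b_kK_k)K_k(I+b_kK_k).$$
By \eqref{tri}, $K_k^{(2)}$ and $K_k^{(3)}$ vanish unless $j\le C2^k$. By
\eqref{conv}, both are then at most $e^{C\eta(2^k)}K$. Thus
$b_{k+1}\le b_k^2e^{C\eta(2^k)}$, that is,
$$2^{-k-1}\log b_{k+1}\le2^{-k}\log b_k+C\eta_k,$$
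with $C$ independent of $M$. Choose $k_0$ with $C\sum_{k\ge k_0}\eta_k\le\e\delta/2$.
For large $M$ we have $b_{k_0}=1$, and then $\log b_k\le\e\delta2^{k-1}$ for all $k$.

(3) The kernel $Ke^{\delta j}$ is bounded and has bounded mass. So, for large $M$,
the chains of length greater than $2^k$ contribute at most
$e^{-\delta2^k}\sum_nM^{-n}(Ke^{\delta j})^{(n)}\le Ce^{-\delta2^k}$. It remains to
choose $k$ with $j(x,y)\le\delta2^k<2j(x,y)$.
\end{proof}

\section{Proofs of Theorems and Examples}\label{sec3}

In this section $\|\cdot\|_{p,\mu}$ is the norm of $L^p(\mu)$, and $p'$ is the
exponent conjugate to $p$.

\begin{proof}[Proof of Theorem $\ref{thm1}$]
Put $\nu=1/p-1/q$.

(1) Let $1\le p<q\le\infty$, and suppose that $\tilde T_t$ is bounded from $L^p(\mu)$
to $L^q(\mu)$. By Lemma \ref{le2}, the function $g=f_x/\phi$ satisfies
$$\|g\|_{1,\mu}\le C\Lambda(x)^Ne^{-\rho(x)},\qquad
\|g\|_{\infty,\mu}\le C\Lambda(x)^Ne^{\rho(x)}.$$
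Hence $\|g\|_{m,\mu}\le C\Lambda(x)^Ne^{(1-2/m)\rho(x)}$ for $1\le m\le\infty$, and
$$e^{-t\Lambda(x)}\le\int f_x\,T_tf_x\,dy\le C\|g\|_{p,\mu}\|g\|_{q',\mu}
\le C\Lambda(x)^{2N}e^{-2\nu\rho(x)}.$$
Take logarithms, divide by $\Lambda(x)$ and let $|x|\to\infty$. We obtain $t\ge2\theta\nu$.

(2) Let $1<p<q<\infty$, $\theta<\infty$ and $t>2\theta\nu$. Choose $\kappa\in(0,1)$
and $t_1$ with $\theta\nu/\kappa<t_1<t/2$, and put $\kappa_1=\kappa(1-\nu)/\nu$. Then
$1+\kappa_1\ge\kappa/\nu>\theta/t_1$. For small $\e>0$, Proposition \ref{pro1} gives
\begin{gather}
\Ee^x\big[e_V(t)e^{\kappa A_t}\phi^{1-2m\e}(X_t)\big]\le C\phi^{1-m\e}(x),
\quad m\in\{q,p'\},\label{t1-1}\\
\Ee^x\big[e_V(t_1)e^{-\kappa_1A_{t_1}}\big]\le C\phi^{1-\e/\nu}(x).\label{t1-2}
\end{gather}
Let $k_t$ be the Feynman-Kac kernel for the potential $V+\kappa_1\Lambda$. It is
symmetric, and $k_{t-2t_1}$ is bounded. Writing $t=t_1+(t-2t_1)+t_1$, we get from
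\eqref{t1-2} that
\begin{equation}\label{t1-3}
k_t(x,y)\le C\big(\phi(x)\phi(y)\big)^{1-\e/\nu}.
\end{equation}

Consider the measure $\mathbf M[Y]=\int\Ee^x[e_V(t)Y]\,dx$ on paths over $[0,t]$. It
is invariant under time reversal. For $f,g\ge0$, set
\begin{align*}
Y_1&=e^{\kappa A_t}\,\phi^{1-2q\e}(X_0)\,(f^p\phi^{1+q\e})(X_t),\\
Y_2&=e^{\kappa A_t}\,(g^{q'}\phi^{1+p'\e})(X_0)\,\phi^{1-2p'\e}(X_t),\\
Y_3&=e^{-\kappa_1A_t}\,(g^{q'}\phi^{1+\e/\nu})(X_0)\,(f^p\phi^{1+\e/\nu})(X_t).
\end{align*}
By \eqref{t1-1} and \eqref{t1-3},
$$\mathbf M[Y_1]\le C\|f\|_{p,\mu}^p,\quad\mathbf M[Y_2]\le C\|g\|_{q',\mu}^{q'},\quad
\mathbf M[Y_3]\le C\|f\|_{p,\mu}^p\|g\|_{q',\mu}^{q'}.$$
We have $1/q+1/p'+\nu=1$ and
$Y_1^{1/q}Y_2^{1/p'}Y_3^\nu=(g\phi)(X_0)(f\phi)(X_t)$. So H\"older's inequality yields
$$\int g\,\tilde T_tf\,d\mu=e^{\lambda_1t}\,\mathbf M\big[(g\phi)(X_0)(f\phi)(X_t)\big]
\le C\|f\|_{p,\mu}\|g\|_{q',\mu}.$$
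This proves \eqref{law}, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm2}$]
For a large constant $C$, the function $Q=e^{-Cj(x,y)}\I_{B_x\times B_y}$ is a marking
kernel for all $x,y$. So \eqref{onejump} gives
$$\rho(x)\le\rho(y)+Cj(x,y)+C\log(2+\Lambda(x)).$$
Summing along a chain proves the upper bound.

For the lower bound, fix a small $a\in(0,1/6)$ and let $\tau=\tau_{B_x}$. If
$|X_\tau-x|\le2$, then $j(x,X_\tau)\le C$. Otherwise the jump at time $\tau$ is larger
than $1$. Hence, by the L\'evy system and {\bf(H0)},
$$\Ee^xe^{3aj(x,X_\tau)}\le C+\Ee^x\tau\,\sup_z\int K(z,y)e^{Caj(z,y)}\,dy\le C.$$
By Lemma \ref{le1}, for large $|x|$ we have $\Ee^x[e_V(\tau)e^{3\lambda_1\tau}]\le C$
and $u_{B_x}\le C/\Lambda(x)$. H\"older's inequality with three equal exponents and
\eqref{exit} give
\begin{equation}\label{t2-1}
\Ee^x\big[e_V(\tau)e^{\lambda_1\tau}e^{aj(x,X_\tau)}\big]
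\le C\,\Ee^x[e_V(\tau)]^{1/3}\le C\Lambda(x)^{-1/6}.
\end{equation}
For such $x$, optional stopping and \eqref{life} also give
$\phi(x)=\Ee^x[e_V(\tau)e^{\lambda_1\tau}\phi(X_\tau)]$.

Let $F=e^{-a\ag}(2+\Lambda)^{-a}$, which is bounded away from zero on bounded sets. By
the definition of $\ag$,
$$F(y)\le F(x)(2+\Lambda(x))^ae^{aj(x,y)}.$$
For $\e>0$ let $R=\sup\phi/(F+\e)<\infty$. By \eqref{t2-1},
$\phi\le\frac R2(F+\e)$ outside a ball which does not depend on $\e$. So $R$ is at
most the supremum of $\phi/F$ over this ball. Letting $\e\to0$, we obtain
$\phi\le Ce^{-a\ag}$. Moving the last point of a chain shows that $\ag\ge c\,\ag(x)$
on $B_x$, and the lower bound follows. The criteria now follow from Theorem \ref{thm1}.
\end{proof}

Before the next two proofs we note that \emph{the conclusion of Proposition
\ref{pro2} implies \eqref{law} for all $1\le p<q\le\infty$.} Indeed, given $s>0$, for
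all large $m$ the operator $\tilde T_s$ maps $L^m(\mu)$ to $L^\infty(\mu)$, and by
duality $L^1(\mu)$ to $L^{m'}(\mu)$. Hence, by Theorem \ref{thm1},
$$t(p,q)\le2s+t(p\vee m',q\wedge m)\le2s+2\theta(1/p-1/q).$$

\begin{proof}[Proof of Theorem $\ref{thm3}$]
We may replace $\omega(r)$ by $\omega(r)\wedge r$. Since $\omega\to\infty$, we have
$\theta=0$. Let $r=2^k$ be large. By Lemma \ref{le3}, $T_s^{\Omega_r}1\le2e^{-zs}$ with
$z=c\,r\omega(r/2)\ge r$. Consequently $\lambda(U)\ge z$ for every open
$U\subset\Omega_r$.

For a constant $R$, put $s=R/z$ and $\e=R/\log r$. Let $x\in\Omega_r$ and
$U=\Omega_r\cap B_x$. By H\"older's inequality, \eqref{life} and \eqref{basic},
\begin{align*}
T_s^{\Omega_r}\phi^{1-\e}(x)
&\le\big(T_s^U\phi(x)\big)^{1-\e}+\big(T_s\phi(x)\big)^{1-\e}\,\Pp^x(\tau_{B_x}\le s)^\e\\
&\le\Big[\big(Ce^{-R/2}\big)^{1-\e}+(CR/r)^{R/\log r}\Big]\phi^{1-\e}(x).
\end{align*}
As $r\to\infty$ the bracket tends to $Ce^{-R/2}+e^{-R}$, which is less than $1/2$ for
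a suitable $R$. Since $\phi^{1-\e}$ is excessive, iteration gives \eqref{res} with
$\e_k=R/(k\log2)$ and $z_k=c2^k\omega(2^{k-1})$. Finally,
$$\sum_k\frac{\e_k2^k}{z_k}\le C\sum_k\frac1{k\,\omega(2^{k-1})}<\infty.$$
So Proposition \ref{pro2} applies, and $t(2,\infty)=\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm4}$]
We use the notation of Section \ref{sec25}.

(1) By Lemma \ref{le4}, for any $M$ we have $\phi\le\Phi/M$ outside a ball. Applying
$K$ gives $\Phi\le M^{-1}K\Phi+C_MK(\cdot,0)$. For large $M$, iteration and Lemma
\ref{le5} yield $\phi\le C\Phi\le C_\e e^{-(1-\e)j(\cdot,0)}$. Together with
\eqref{rhoup}, this shows that
$$(1-\e)j(x,0)-C_\e\le\rho(x)\le j(x,0)+C\log(2+\Lambda(x))$$
for every $\e>0$. The formula for $\theta$ follows.

(2) If $\theta=\infty$, then \eqref{law} is contained in Theorem \ref{thm1}. Let
$\theta<\infty$. We verify the assumptions of Proposition \ref{pro2}. Let $r=2^k$ be
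large and $\Omega=\Omega_r$. By \eqref{wt} and Lemma \ref{le3} with
$\Gamma(r)=r/(1+\theta)$, there is $c>0$ such that, with $z=cr$,
$$S_s^\Omega w\le Ce^{-3zs}w,\quad w\in\mathscr W.$$
Put $G=\int_0^\infty e^{2zs}S_s^\Omega\,ds$ and $G_0=\int_0^\infty S_s^\Omega\,ds$.
Then $Gw\le Cw/r$ for $w\in\mathscr W$. In particular $G1\le1$, $KG1\le1$ and
\begin{equation}\label{t4-1}
KGK(x,y)\le\frac CrK^{(2)}(x,y)\le\frac Cre^{\eta(j(x,y))}K(x,y).
\end{equation}
The resolvent identity $G=G_0+2zG_0G$ and \eqref{mark} give
$G\Phi\le CG_0\Phi\le C\phi$. By Jensen's inequality, for all $\e\in[0,1)$,
\begin{equation}\label{t4-2}
G\Phi^{1-\e}\le C\phi^{1-\e},\qquad KG\Phi^{1-\e}\le C\Phi^{1-\e}.
\end{equation}

Adding $\log(1+s)$ to $\eta(s)$, we may assume that $\eta$ is strictly increasing and
unbounded. For a constant $R$ to be chosen, put
$$L=L_k=\eta^{-1}(k/2),\qquad\e=\e_k=\frac{2R}{\delta L_k}.$$
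Summing over large $k$, we have
$$\sum_k\frac1{L_k}=\sum_k\int_{L_k}^\infty\frac{ds}{s^2}\le2\int_1^\infty\frac{\eta(s)}{s^2}\,ds<\infty,$$
and so $\sum_k\e_k<\infty$.

Fix $x$. Write $\Phi^{1-\e}=g_1+g_2$, where $g_1$ is the restriction of $\Phi^{1-\e}$
to the set $\{\Phi>e^{R/\e}\Phi(x)\}$. Then $g_1\le e^{-R}\Phi(x)^{-\e}\Phi$. So
\eqref{t4-2}, applied with the exponent $1$, gives
$$(KG)^2g_1(x)\le Ce^{-R}\Phi^{1-\e}(x).$$
For $g_2$ we have both $Gg_2\le G\Phi^{1-\e}$ and $Gg_2\le e^{R/\e}\Phi^{1-\e}(x)$. We
use the first bound where $j(x,\cdot)\le L$ and the second one elsewhere. By \eqref{t4-1},
$$(KG)^2g_2(x)\le\frac Cr\Big[e^{\eta(L)}KG\Phi^{1-\e}(x)
+e^{R/\e}\Phi^{1-\e}(x)\int_{\{j(x,y)>L\}}e^{\eta(j(x,y))}K(x,y)\,dy\Big].$$
Since $\eta(s)\le\delta s/2+C$, {\bf(H0)} shows that the integral is at most
$Ce^{-\delta L/2}=Ce^{-R/\e}$. Altogether, for a suitable $R$ and all large $k$,
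$$(KG)^2\Phi^{1-\e}\le C\big(e^{-R}+2^{-k}e^{k/2}\big)\Phi^{1-\e}\le\tfrac12\Phi^{1-\e}.$$
We now expand $T_s^\Omega$ according to the number of marked jumps, and use
$\phi\le C\Phi$ and \eqref{t4-2}:
$$\int_0^\infty e^{2zs}\,T_s^\Omega\phi^{1-\e}\,ds=G\sum_{n\ge0}(KG)^n\phi^{1-\e}
\le CG\Phi^{1-\e}\le C\phi^{1-\e}.$$
This is \eqref{res} with $z_k=c2^k$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Remark $\ref{rem}$]
After scaling, the two-sided bound on $J$ holds for $|x-y|\le1$. Lemma \ref{le2} and
part (1) of the proof of Theorem \ref{thm1} hold unchanged with $N=1+d/\alpha_1$. This
gives necessity.

For sufficiency we follow Rosen's method, see \cite{DS}. Let $\theta<\infty$ and
$\e>0$. Fix $y$, and let $G=\int_0^\infty e^{-t}T_t^{B_y}\,dt$ and $u=G1$. The
symmetric positivity preserving operator $u^{-1/2}Gu^{-1/2}$ on $B_y$ fixes $u^{1/2}$,
so its norm is at most $1$ by the Schur test. Equivalently,
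$\int g^2/u\le D^V(g,g)+\|g\|_2^2$ for $g\in C_c^1(B_y)$. Since
$\log(1/\phi)\le(\theta+\e)\Lambda(y)+\e/u+C_\e$ on $B_y$ by Lemma \ref{le2}, we get
\begin{equation}\label{rosen}
\int g^2\log(1/\phi)\,dx\le(\theta+2\e)D^V(g,g)+C_\e\|g\|_2^2.
\end{equation}
Take $\chi\in C_c^1(B_0)$ with $\|\chi\|_2=1$, and let $\chi_y=\chi(\cdot-y)$. For
$f\in C_c^1(\R^d)$,
$$\int D^V(\chi_yf,\chi_yf)\,dy-D^V(f,f)
=\frac12\iiint f(x)f(z)\big(\chi_y(x)-\chi_y(z)\big)^2J(x,z)\,dx\,dz\,dy,$$
which is at most $C\|f\|_2^2$. Integrating \eqref{rosen} with $g=\chi_yf$ over $y$, we
see that \eqref{rosen} holds on the whole form domain. By the first bound in
\eqref{basic}, with $\alpha_1$ in place of $\alpha$, we also have
$\int f^2\log|f|\,dx\le\e D^V(f,f)+C_\e$ when $\|f\|_2=1$, see \cite{DS}. The sum of the
two inequalities is a defective logarithmic Sobolev inequality for
$(\tilde T_t)_{t\ge0}$ with constant $\theta+3\e$. Gross's theorem \cite{Gr} then gives
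$t(2,q)\le\frac\theta2\log(q-1)$.
\end{proof}

\begin{proof}[Proof of Example $\ref{ex1}$]
In cases (1) and (2), {\bf(H0)} and {\bf(H1)} are clear. In case (1),
$K^{(2)}\le CK$. In case (2), let $r=|x-z|$, and split the integral defining
$K^{(2)}(x,z)$ at $|y-x|=r$. On the inner part use
$|x-y|^\gamma+|y-z|^\gamma\ge r^\gamma$, and on the outer part use $K(y,z)\le C$. This
gives $K^{(2)}(x,z)\le C(1+r)^Ce^{-mr^\gamma}$, so {\bf(H2)} holds with
$\eta(s)=C\log(e+s)$. Both assertions follow from Theorem \ref{thm4}.

(3) By \eqref{J1} and \eqref{J2},
$D(f,f)+\|f\|_2^2\asymp\int(1+|\xi|^\alpha)|\hat f(\xi)|^2\,d\xi$. By scaling, the bottom
of the spectrum of $(-\Delta)^{\alpha/2}+a|y|^b$ on $\R$ is $c\,a^{\alpha/(\alpha+b)}$.
If $|x_1|\ge|x_2|$ and $|x|$ is large, then $V(y)\ge(|x|/2)^b|y_2|^b$ on $B_x$, and the
other case is symmetric. Hence $\Lambda(x)\ge c|x|^{\alpha b/(\alpha+b)}$ for large
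$|x|$. At $x=(x_1,0)$, the test function $\chi(y_1-x_1)\chi(|x|^{b/(\alpha+b)}y_2)$ with
$\chi\in C_c^1((-1/8,1/8))$ gives the reverse bound. Now apply (2).

(4) Here $j(x,y)\asymp1+|x-y|^\gamma$, so Theorem \ref{thm2} applies. Let $L=\log|x|$.
A straight chain with steps of size about $L^{1/\gamma}$ gives
$\ag(x)\le C|x|L^{1-1/\gamma}$. In any chain, the steps $s_i$ after the last visit to
$B(0,|x|/2)$ have total size at least $|x|/2$. They cost at least
$c\sum_i(s_i^\gamma+L)-cL$. Since $s^\gamma+L\ge sL^{1-1/\gamma}$, we get
$\ag(x)\ge c|x|L^{1-1/\gamma}$ for large $|x|$.
\end{proof}

\begin{proof}[Proof of Example $\ref{ex2}$]
Take $i=0$ for the first property and $i=1$ for the second. For real $n\ge n_0$, where
$n_0$ is large, put
\begin{gather*}
\ell(n)=\exp\big(\log n\,(\log\log n)^i\big),\qquad b(n)=\log(n^4\ell(n)),\\
v(n)=n\log n\,\log\log n\,\log\log\log n.
\end{gather*}
Each of $\ell$, $e^b$ and $v$ changes by a bounded factor when $n$ changes by $1$, and
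$\int_{n_0}^\infty dn/v(n)=\infty$. For $x\in\R$, define $n_x$ by
$|x|=\int_{n_0}^{n_x}\ell(n)\,dn$. For $n_x\le n_y$, let
$$\Delta(x,y)=\Delta(y,x)=\int_{\{n_x+1\le n\le n_y\}}b(n)\,dn.$$
We take $V(x)=v(n_x)$ and
$$J(x,y)=|x-y|^{-3/2}\I_{\{|x-y|\le1\}}+|x-y|^{-2}e^{-\Delta(x,y)}\I_{\{|x-y|>1\}}.$$
Thus $\alpha=1/2$ and $K(x,y)=k(x-y)e^{-\Delta(x,y)}$, where $k(z)=1\wedge|z|^{-2}$.
Clearly {\bf(H0)} holds. So does {\bf(H1)}, because $\Delta$ is Lipschitz. We have
$\Lambda(x)\asymp v(n_x)$. Also $j(x,0)\le Cn_xb(n_x)$, and by \eqref{rhoup} the same
bound holds for $\rho(x)$. This gives $\theta=0$ and the two stated lower bounds on
$\Lambda$.

(1) We check \eqref{conv} for $i=1$. Let $n_x\le n_z$ and
$g(y)=\Delta(x,z)-\Delta(x,y)-\Delta(y,z)$. Then
$$K^{(2)}(x,z)\le CK(x,z)\int\big(k(x-y)+k(z-y)\big)e^{g(y)}\,dy.$$
If $n_z\le n_x+1$, then $g\le0$ and we are done. Let $n_z>n_x+1$. We have $g(y)\le0$
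unless $n_x\le n_y\le n_z$, in which case
\begin{equation}\label{gain}
g(y)=\int_{[n_y,n_y+1]\cap[n_x+1,n_z]}b(n)\,dn\le b(n_y+1)\min\{1,n_y-n_x,n_z-n_y\}.
\end{equation}
So where $g(y)>1$, both $|x-y|$ and $|z-y|$ are at least $c\,\ell(n_y)/b(n_y)$, while
$e^{g(y)}\le Cn_y^4\ell(n_y)$. Since $dy=\ell(n)\,dn$, the integral is at most
$C+C\int_{n_0}^{n_z}b(n)^2n^4\,dn\le Cn_z^6$. On the other hand
$|x-z|\ge c\,\ell(n_z)$, so $j(x,z)\ge c\log n_z\log\log n_z$. Hence
$\log n_z\le Cj(x,z)/\log(e^2+j(x,z))$, as required.

(2) Let $i\in\{0,1\}$. By \eqref{basic}, $u_{B_x}(x)\ge c/V(x)$. So Lemma \ref{le4} and
\eqref{le2-1} give
\begin{equation}\label{e2-1}
c\phi\le\Phi\le CV\phi.
\end{equation}
Let $F(x)=\exp\big(-\int_{n_0}^{n_x}dn/v(n)\big)$. Then $1/n_x\le F(x)\le1$, and
$F(x)\to0$ as $|x|\to\infty$. We claim that
\begin{equation}\label{e2-2}
\sup_x\int\Big(\frac{F(y)}{F(x)}-1\Big)^+\frac{\phi(y)}{\phi(x)}J(x,y)\,dy<\infty.
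\end{equation}
If $n_y\ge n_x-3$, the first factor is at most $C(1\wedge|x-y|)/V(x)$. By \eqref{e2-1},
$\phi(y)\le CV(x)\phi(x)$ for $|x-y|\le1$, and $K\phi(x)\le CV(x)\phi(x)$. So this
region gives a bounded contribution.

Let $n_y<n_x-3$, and let $W=\{w:wx>0,\ n_x-2\le n_w\le n_x-1\}$. For $w\in W$, the
identity in \eqref{gain} gives $\Delta(x,y)-\Delta(x,w)-\Delta(w,y)\ge b(n_x-2)$.
Moreover $k(w-y)\ge k(x-y)$, $k(x-w)\ge c\,\ell(n_x)^{-2}$ and $|W|\ge c\,\ell(n_x)$. Hence
$$K(x,y)\le Cn_x^{-4}\int_WK(x,w)K(w,y)\,dw.$$
Using \eqref{e2-1} twice, we find that this region contributes at most
$$\frac{Cn_x^{-3}}{\phi(x)}\int_WK(x,w)\Phi(w)\,dw\le Cn_x^{-3}v(n_x)^2\le C.$$
This proves \eqref{e2-2}.

Since $\alpha<1$, the process $X_t-X_0$ is the sum of its jumps. Under $\tilde\Pp^x$ its
jump kernel is $J(x,y)\phi(y)/\phi(x)$. As $F$ is Lipschitz, \eqref{e2-2} gives
$\tilde T_tF\le F+C\int_0^t\tilde T_sF\,ds$, and so $\tilde T_tF\le e^{Ct}F$. Thus
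$\tilde T_tF$ vanishes at infinity for every $t$. But $\tilde T_tF\to\int F\,d\mu>0$ in
$L^p(\mu)$ as $t\to\infty$, for every $p<\infty$. If $t(p,\infty)$ were finite, this
convergence would hold in $L^\infty(\mu)$, which is impossible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S.\ Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BK} M.\ Baraniewicz and K.\ Kaleta, Smoothing on $L^1$ for ground state
transformed semigroups in non-local settings, arXiv:2602.17178.

\bibitem{BBCK} M.T.\ Barlow, R.F.\ Bass, Z.-Q.\ Chen and M.\ Kassmann, Non-local
Dirichlet forms and symmetric jump processes, \emph{Trans.\ Amer.\ Math.\ Soc.}
\textbf{361} (2009).

\bibitem{dBE} N.G.\ de Bruijn and P.\ Erd\H{o}s, Some linear and some quadratic
recursion formulas II, \emph{Indag.\ Math.} \textbf{14} (1952).

\bibitem{CW1} X.\ Chen and J.\ Wang, Intrinsic contractivity properties of
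Feynman-Kac semigroups for symmetric jump processes with infinite range jumps,
\emph{Front.\ Math.\ China} \textbf{10} (2015); arXiv:1501.06128.

\bibitem{CW2} X.\ Chen and J.\ Wang, Intrinsic ultracontractivity of Feynman-Kac
semigroups for symmetric jump processes, \emph{J.\ Funct.\ Anal.} \textbf{270}
(2016); arXiv:1403.3486.

\bibitem{CKK} Z.-Q.\ Chen, P.\ Kim and T.\ Kumagai, Weighted Poincar\'e inequality
and heat kernel estimates for finite range jump processes, \emph{Math.\ Ann.}
\textbf{342} (2008).

\bibitem{CK} Z.-Q.\ Chen and T.\ Kumagai, Heat kernel estimates for stable-like
processes on $d$-sets, \emph{Stochastic Process.\ Appl.} \textbf{108} (2003).

\bibitem{CS} Z.-Q.\ Chen and R.\ Song, Intrinsic ultracontractivity, conditional
lifetimes and conditional gauge for symmetric stable processes on rough domains,
\emph{Illinois J.\ Math.} \textbf{44} (2000).

\bibitem{DS} E.B.\ Davies and B.\ Simon, Ultracontractivity and the heat kernel for
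Schr\"odinger operators and Dirichlet Laplacians, \emph{J.\ Funct.\ Anal.}
\textbf{59} (1984).

\bibitem{Gr} L.\ Gross, Logarithmic Sobolev inequalities, \emph{Amer.\ J.\ Math.}
\textbf{97} (1975).

\bibitem{KK} K.\ Kaleta and T.\ Kulczycki, Intrinsic ultracontractivity for
Schr\"odinger operators based on fractional Laplacians, \emph{Potential Anal.}
\textbf{33} (2010).

\bibitem{KKL} K.\ Kaleta, M.\ Kwa\'snicki and J.\ L\H{o}rinczi, Contractivity and
ground state domination properties for non-local Schr\"odinger operators,
\emph{J.\ Spectr.\ Theory} \textbf{8} (2018); arXiv:1509.08319.

\bibitem{KL} K.\ Kaleta and J.\ L\H{o}rinczi, Pointwise eigenfunction estimates and
intrinsic ultracontractivity-type properties of Feynman-Kac semigroups for a class of
L\'evy processes, \emph{Ann.\ Probab.} \textbf{43} (2015).

\bibitem{KSch} K.\ Kaleta and R.L.\ Schilling, Progressive intrinsic
ultracontractivity and heat kernel estimates for non-local Schr\"odinger operators,
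\emph{J.\ Funct.\ Anal.} \textbf{279} (2020).

\bibitem{KS} T.\ Kulczycki and B.\ Siudeja, Intrinsic ultracontractivity of the
Feynman-Kac semigroup for relativistic stable processes,
\emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{358} (2006).

\bibitem{Kw} M.\ Kwa\'snicki, Intrinsic ultracontractivity for stable semigroups on
unbounded open sets, \emph{Potential Anal.} \textbf{31} (2009).

\bibitem{Ne} E.\ Nelson, The free Markoff field, \emph{J.\ Funct.\ Anal.}
\textbf{12} (1973).

\bibitem{Su} Q.\ Sun, Wiener's lemma for infinite matrices,
\emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{359} (2007).
\end{thebibliography}

\end{document}
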